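\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[A short proof of the Bandtlow--Naud lower bound]
{A short proof of the Bandtlow--Naud lower bound for the Ruelle spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bandtlow and Naud on the Ruelle
eigenvalues of a dense set of analytic expanding circle maps. The argument
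uses one subharmonic function, built from products of eigenvalues, and
yields the stronger bound $|\lambda_n|\geq \exp(-cn\log^2(n+1))$ for
every $n$.
\end{abstract}

\maketitle

\section{Introduction and statement}

The rates at which an analytic expanding map mixes are eigenvalues of its
transfer operator. It has been known since the work of Ruelle \cite{Rue}
that, on the circle, these eigenvalues decay at least exponentially. Lower
bounds are more delicate, since for $z\mapsto z^d$ the only non-zero
eigenvalue is $1$. Bandtlow and Naud \cite{BN} showed that Ruelle's estimate
is nevertheless essentially sharp for a dense set of maps. Our purpose is
to give a simpler proof of their theorem.

We begin with the definitions. Write $\T$ for the unit circle and
$A_{r,R}=\{z\in\C: r<|z|<R\}$. A map $\tau:\T\to\T$ is \emph{analytic
expanding} if it extends holomorphically near $\T$ and $|\tau'|>1$ on $\T$.
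Its degree $d$ then satisfies $|d|\geq 2$, and its transfer operator is
\[
 (\lt_\tau f)(z)=\omega\sum_{k=1}^{|d|}\phi_k'(z)f(\phi_k(z))\,,
\]
where $\omega=\pm1$ is the sign of $d$ and the $\phi_k$ are the local
inverses of $\tau$. This operator is compact on the Hardy space of a thin
annulus around $\T$. Its non-zero eigenvalues, which do not depend on the
choice of space (see \cite{Rue,BJ}), are the \emph{Ruelle eigenvalues} of
$\tau$. For any compact operator $K$, we list the non-zero eigenvalues
$\lambda_1(K),\lambda_2(K),\ldots$ by decreasing modulus and with algebraic
multiplicity, continuing with zeros if the list is finite.

\begin{thm}\label{thm:main}
Let $\tau$ be an analytic expanding circle map.
\begin{enumerate}
\item There are $c_1,c_2>0$ with
$|\lambda_n(\lt_\tau)|\leq c_1\exp(-c_2n)$ for every $n\geq1$.
\item If $\tau$ is holomorphic on $A_{r,R}$, where $0<r<1<R$, then there
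are radii $r<r_1<1<R_1<R$ with the following property. For each $\eta>0$
there are an analytic expanding circle map $\tau_\eta$, holomorphic on
$A_{r_1,R_1}$, and a constant $c_3$ such that
\[
 \sup_{z\in A_{r_1,R_1}}|\tau(z)-\tau_\eta(z)|\leq\eta
\]
and
\begin{equation}\label{eq:lower}
 |\lambda_n(\lt_{\tau_\eta})|\geq\exp\bigl(-c_3\,n\log^2(n+1)\bigr)
 \qquad(\forall n\geq1)\,.
\end{equation}
In particular, for every $\epsilon>0$,
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}|\lambda_n(\lt_{\tau_\eta})|\exp(n^{1+\epsilon})=\infty\,.
\end{equation}
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.1]{BN}, where the lower bound states that the
sequence in \eqref{eq:limit} has positive upper limit.

We keep the plan of \cite{BN}: join $\tau$ to a Blaschke product by
interpolating lifts, make the parameter complex, and use subharmonicity to
carry a lower bound along the path. The strategy goes back to
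Christiansen's work on scattering resonances \cite{Chr}, and J\'ez\'equel
\cite{Jez} has adapted it to Anosov diffeomorphisms. In \cite{BN} the
quantity carried along is the order of growth of a Fredholm determinant.
It is evaluated for Blaschke and anti-Blaschke products by a trace formula
and a count of zeros, and then propagated by theorems on the order of
plurisubharmonic functions.

The simplification comes from working with $\log|\lambda_1\cdots\lambda_n|$
instead. This is already subharmonic in the parameter, and at the Blaschke
product it is bounded below by a multiple of $-n^2$. A weighted sum over $n$
is therefore a subharmonic function which is not identically $-\infty$, and
\eqref{eq:lower} holds wherever that function is finite. No traces,
Fredholm determinants or pluripotential theory are needed.

The separate tools are known. Fourier matrices of transfer and Koopman
operators are estimated by a shift of contour in \cite{FR,SBJ,Wor}. Exterior
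powers are the classical route to Weyl's inequality (see
\cite[Chapter~1]{Sim}), and the subharmonicity of the spectral radius is due
to Vesentini \cite{Ves}; for products of singular values see \cite{Aup}.
Our use of it is close in spirit to Herman's lower bounds for Lyapunov
exponents \cite{Her}.

Section~\ref{sec:matrix} constructs the holomorphic family of operators and
proves the upper bound. Section~\ref{sec:blaschke} supplies one example in
each degree, and Section~\ref{sec:subh} contains two lemmas on subharmonic
functions. The theorem is deduced in Section~\ref{sec:proof}.

\section{Complexified homotopies and upper spectral bounds}
\label{sec:matrix}

In this section we write the transfer operator as a Fourier matrix, whose
entries still make sense when the map is given a complex deformation.

An analytic expanding map $\tau$ of degree $d$ can be written as
$\tau(e^{ix})=e^{iF(x)}$, where the \emph{lift} $F:\R\to\R$ is real
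analytic and satisfies
\[
 F(x+2\pi)=F(x)+2\pi d\,,\qquad \omega F'>1\,.
\]
Conversely, each such $F$ defines an analytic expanding map. A change of
variables gives
$\int_\T(\lt_\tau f)\,g\,dz=\int_\T f\,(g\circ\tau)\,dz$ for continuous $f$
and $g$. Hence, for $j,k\in\Z$, the coefficient of $z^{j-1}$ in the Fourier
series of $\lt_\tau(z^{k-1})$ is
\begin{equation}\label{eq:entries}
 \frac{1}{2\pi i}\int_\T z^{k-1}\tau(z)^{-j}\,dz
 =\frac{1}{2\pi}\int_0^{2\pi}e^{i(kx-jF(x))}\,dx=:M_{jk}(F)\,.
\end{equation}
For $\sigma>0$, let $H_\sigma$ be the Hilbert space of Laurent series with
orthonormal basis
\[
 e_k(z)=e^{-\sigma|k|}z^{k-1}\qquad(k\in\Z)\,.
\]
This is the Hardy space of $A_{e^{-\sigma},e^{\sigma}}$ with an equivalent
norm.

Now let $\tau_0,\tau_1$ be analytic expanding maps of the same degree, with
lifts $F_0,F_1$, and put
\[
 F_w=(1-w)F_0+wF_1\qquad(w\in\C)\,.
\]
For $w\in[0,1]$ this is the lift of an analytic expanding map $\tau_w$.
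Since $F_0'$ and $F_1'$ are periodic, we can fix $\theta>1$, and then any
sufficiently small $\delta>0$, so that on the strip $|\Im x|\leq\delta$ both
lifts are holomorphic and satisfy $\omega\Re F'>\theta$. Set
\[
 c=(\theta-1)\delta/3\,,\qquad \sigma=\delta+c\,,\qquad
 C=\sum_{j,k\in\Z}e^{-c(|j|+|k|)}>1\,,
\]
and let $D$ be the compact operator on $H_\sigma$ given by
$De_j=e^{-c|j|}e_j$.

\begin{propo}\label{prop:family}
There are a convex open set $\U\subset\C$ containing $[0,1]$ and a
holomorphic family $(G_w)_{w\in\U}$ of operators on $H_\sigma$ such that
$\|G_w\|\leq C$ for $w\in\U$, and $\lt_{\tau_w}=DG_w$ for $w\in[0,1]$.
\end{propo}

\begin{proof}
Let $\U$ be the set of $w\in\C$ for which
\begin{equation}\label{eq:U}
 s\omega\Im F_w(x+is\delta)>\theta\delta
 \qquad(\forall x\in[0,2\pi],\ s=\pm1)\,.
\end{equation}
It is open by compactness, and convex because $F_w$ is affine in $w$.
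Integrating $F_0'$ and $F_1'$ from $x$ to $x+is\delta$ shows that it contains
$0$ and $1$.

Let $w\in\U$. The integrand defining $M_{jk}(F_w)$ is $2\pi$-periodic, so we
may move the contour to $\Im x=s\delta$, choosing $s$ so that
$j=-s\omega|j|$. By \eqref{eq:U} this gives
$|M_{jk}(F_w)|\leq e^{\delta|k|-\theta\delta|j|}$. The holomorphic functions
\[
 g_{jk}(w)=e^{c|j|}\,e^{\sigma(|j|-|k|)}M_{jk}(F_w)
\]
therefore satisfy $|g_{jk}(w)|\leq e^{-c(|j|+|k|)}$. Thus
$G_w=\sum_{j,k}g_{jk}(w)\langle\,\cdot\,,e_k\rangle e_j$ converges in
operator norm, uniformly on $\U$, to a holomorphic family with
$\|G_w\|\leq C$. For $w\in[0,1]$, the operators $DG_w$ and $\lt_{\tau_w}$
agree on each $e_k$ by \eqref{eq:entries}. Both are continuous from
$H_\sigma$ to the continuous functions on $\T$, so they coincide.
\end{proof}

To reach the eigenvalues we use exterior powers. For an operator $K$ on a
Hilbert space $H$, let $\Lambda^nK$ be the restriction of $K^{\otimes n}$ to
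the antisymmetric tensors. Then $\Lambda^n(KK')=\Lambda^nK\,\Lambda^nK'$ and
$\|\Lambda^nK\|\leq\|K\|^n$. We write $\spr(K)=\lim_m\|K^m\|^{1/m}$ for the
spectral radius, and recall the proof of a classical identity.

\begin{lem}\label{lem:ext}
If $K$ is compact, then
$\spr(\Lambda^nK)=|\lambda_1(K)\cdots\lambda_n(K)|$.
\end{lem}

\begin{proof}
In finite dimensions this follows by triangularising $K$. In general, given
$t>0$, split $H=E\oplus E'$ into closed invariant subspaces, where $E$ is
finite dimensional and carries the eigenvalues of modulus at least $t$, and
$\spr(K|_{E'})<t$. An equivalent inner product makes the splitting
orthogonal without changing any spectral radius. Then $\Lambda^nK$ is the
direct sum of the operators
\[
 \Lambda^q(K|_E)\otimes\Lambda^{n-q}(K|_{E'})\,,\qquad
 0\leq q\leq\min(n,\dim E)\,.
\]
The $q$-th of these has spectral radius at most
$|\lambda_1\cdots\lambda_q|\,t^{n-q}$, with equality if $q=n$. If
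$\lambda_n\neq0$, take $t=|\lambda_n|$. Otherwise $\dim E<n$ for every $t$,
and we let $t\to0$.
\end{proof}

\begin{cor}\label{cor:upper}
We have $|\lambda_n(DG_w)|\leq Ce^{-c(n-1)/4}$ for all $w\in\U$ and
$n\geq1$.
\end{cor}

\begin{proof}
The operator $\Lambda^nD$ is diagonal in the orthogonal basis
$e_{j_1}\wedge\cdots\wedge e_{j_n}$, $j_1<\cdots<j_n$, with entries
$e^{-c(|j_1|+\cdots+|j_n|)}$. Since
$\sum_l|j_l|\geq\sum_{l=1}^n\lfloor l/2\rfloor\geq n(n-1)/4$,
Lemma~\ref{lem:ext} gives
\[
 |\lambda_n(DG_w)|^n\leq\|\Lambda^nD\|\,\|G_w\|^n
 \leq e^{-cn(n-1)/4}\,C^n\,.\qedhere
\]
\end{proof}

\section{A Blaschke product and its reciprocal}
\label{sec:blaschke}

We next exhibit, in each degree, one map whose eigenvalues decay no faster
than exponentially. The spectra of expanding Blaschke products are determined
in \cite{SBJ,BJS}, and those of their reciprocals in \cite{BN}. We need much
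less, and the triangularity observed in \cite{SBJ} for degree $2$ provides it
for both orientations at once.

\begin{lem}\label{lem:model}
Let $d$ be an integer of sign $\omega$ with $m=|d|-1\geq1$, and let
\[
 B(z)=z\,\frac{1+2z^m}{2+z^m}\,.
\]
Then $\beta(z)=B(z)^\omega$ is an analytic expanding circle map of degree
$d$, and $|\lambda_n(\lt_\beta)|\geq2^{-n}$ for every $n\geq1$.
\end{lem}

\begin{proof}
The function $B$ is holomorphic on the closed unit disk and has $|d|$ zeros
inside it. On $\T$ we have $|B|=1$ and $zB'/B=1+3m|2+z^m|^{-2}>1$. This proves
the first assertion.

For $n\geq0$, the expansion of $B(z)^n$ on $\T$ is $2^{-n}z^n$ plus higher
powers of $z$. Since $1/B(z)=B(1/z)$, the expansion of $B(z)^{-n}$ is
$2^{-n}z^{-n}$ plus lower powers. So, for every $j\in\Z$,
\[
 \beta(z)^{-j}=2^{-|j|}z^{-\omega j}
 +\bigl(\text{terms in $z^l$ with $|l|>|j|$}\bigr)\,.
\]
The entry \eqref{eq:entries} is the coefficient of $z^{-k}$ in this series.
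With $V_n=\operatorname{span}\{e_j:|j|\leq n\}$, it follows that
\[
 \lt_\beta e_0=e_0\,,\qquad
 \lt_\beta e_k\in 2^{-|k|}e_{\omega k}+V_{|k|-1}\quad(k\neq0)\,.
\]
Thus the finite dimensional spaces $V_n$ are invariant, and $\lt_\beta$
multiplies the class of $e_n+e_{-n}$ in $V_n/V_{n-1}$ by $2^{-n}$. Hence
$2^{-n}$ is an eigenvalue of $\lt_\beta$ for every $n\geq1$.
\end{proof}

\section{Subharmonic tools}
\label{sec:subh}

Only the first properties of subharmonic functions on a plane domain are
required; they can be found in \cite[Chapter~2]{Ran}. We count the constant
$-\infty$ as subharmonic. The class contains $\log|f|$ for holomorphic $f$,
and is closed under positive linear combinations and decreasing limits. Its
members obey the maximum principle and, unless identically $-\infty$, are
locally integrable. Both lemmas below are standard, the first being
Vesentini's theorem \cite{Ves} applied to $\Lambda^nK_w$.

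\begin{lem}\label{lem:subh}
If $(K_w)_{w\in\U}$ is a holomorphic family of compact operators on a
Hilbert space, then $w\mapsto\log|\lambda_1(K_w)\cdots\lambda_n(K_w)|$ is
subharmonic on $\U$.
\end{lem}

\begin{proof}
For any holomorphic family $T_w$, the function $\log\|T_w\|$ is upper
semicontinuous and is the supremum of $\log|\langle T_w\xi,\xi'\rangle|$ over
unit vectors $\xi,\xi'$, so it is subharmonic. The subharmonic functions
$2^{-k}\log\|(\Lambda^nK_w)^{2^k}\|$ decrease to $\log\spr(\Lambda^nK_w)$ as
$k\to\infty$. Now apply Lemma~\ref{lem:ext}.
\end{proof}

\begin{lem}\label{lem:segment}
If $u\not\equiv-\infty$ is subharmonic on a domain $\U$, then $u$ is finite
on a dense subset of $\U\cap\R$.
\end{lem}

\begin{proof}
We use a classical rotation argument. Suppose that $u=-\infty$ on an interval
$I\subset\U\cap\R$. Every $w$ in a small open half-disk above the midpoint of
$I$ is the centre of a closed square in $\U$ with one side in $I$. The
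subharmonic function $v(z)=\sum_{l=0}^3u(w+i^l(z-w))$ equals $-\infty$ on all
four sides, so $4u(w)=v(w)=-\infty$ by the maximum principle. Thus
$u=-\infty$ on the half-disk, contradicting local integrability.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

Apply Section~\ref{sec:matrix} to $\tau_0=\tau$ and $\tau_1=\beta$, the map of
the same degree from Lemma~\ref{lem:model}. Part (1) of
Theorem~\ref{thm:main} is Corollary~\ref{cor:upper} at $w=0$.

For part (2), define for $w\in\U$
\[
 K_w=C^{-1}DG_w\,,\qquad
 p_n(w)=\log|\lambda_1(K_w)\cdots\lambda_n(K_w)|\,.
\]
Each $p_n$ is subharmonic by Lemma~\ref{lem:subh}. The moduli of the
eigenvalues decrease and are at most $\|K_w\|\leq1$, so $p_n\leq0$ and
\begin{equation}\label{eq:compare}
 p_N(w)\leq n\log|\lambda_n(K_w)|\qquad\text{whenever }N\geq2n\,.
\end{equation}
At $w=1$, Lemma~\ref{lem:model} gives
$p_n(1)\geq n\log(2^{-n}/C)\geq-n^2\log(2C)$. Consider
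\[
 u(w)=\sum_{k=1}^\infty\frac{p_{2^k}(w)}{k^2\,4^k}\,.
\]
The partial sums decrease, so $u$ is subharmonic, and
$u(1)\geq-\log(2C)\sum_kk^{-2}>-\infty$. By Lemma~\ref{lem:segment}, $u(w)$
is finite for a dense set of $w\in[0,1]$.

Fix such a $w$. Given $n\geq1$, choose $k$ with $2n\leq2^k<4n$; then
$k\leq3\log(n+1)$, because $4n\leq(n+1)^2$. Each term of the series is at
least its sum, so \eqref{eq:compare} yields
\[
 n\log|\lambda_n(K_w)|\geq p_{2^k}(w)\geq k^24^ku(w)
 \geq-144\,|u(w)|\,n^2\log^2(n+1)\,.
\]
As $\lt_{\tau_w}=CK_w$ with $C>1$, the map $\tau_w$ satisfies
\eqref{eq:lower} with $c_3=144\,|u(w)|$.

Finally, fix radii with
$\max(r,e^{-\delta})<r_1<1<R_1<\min(R,e^{\delta})$. The function $F_1-F_0$ is
periodic and holomorphic, hence bounded, on $|\Im x|\leq\delta$. The formula
\[
 \tau_w(e^{ix})=\tau(e^{ix})\,e^{iw(F_1(x)-F_0(x))}
\]
therefore extends $\tau_w$ holomorphically to $A_{r_1,R_1}$, and shows that
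$\tau_w\to\tau$ uniformly there as $w\to0$. Given $\eta>0$, the required map
is $\tau_w$ for any sufficiently small $w>0$ at which $u$ is finite. \qed

\begin{rem}
With one more standard fact, the same functions give a purely exponential
lower bound along a subsequence. The fact is that a subharmonic function
$\not\equiv-\infty$ is finite at Lebesgue almost every real point of its
domain \cite[Chapter~3]{Ran}. We claim that
\[
 \limsup_{n\to\infty}|\lambda_n(\lt_{\tau_w})|^{1/n}>0
 \qquad\text{for almost every }w\in[0,1]\,.
\]
Otherwise, by \eqref{eq:compare}, $4^{-k}p_{2^k}\to-\infty$ on a subset of
$[0,1]$ of positive measure. Egorov's theorem then gives a set $S$ of positive
measure and indices $k_l$ with $4^{-k_l}p_{2^{k_l}}\leq-l^2$ on $S$. The
subharmonic function $\sum_{l\geq1}l^{-2}4^{-k_l}p_{2^{k_l}}$ is finite at $1$
and equals $-\infty$ on $S$, a contradiction.
\end{rem}

\end{document}
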